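# Dzyaloshinskii–Moriya interaction and the spin-Peierls exponent of the Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy gained by bond alternation $\delta$ in the spin-$\frac12$ Heisenberg chain with exchange $J$ and Dzyaloshinskii–Moriya (DM) interaction $D<\sqrt3J$. The gain is $\delta^{p+o(1)}$, where $p=4(\pi-\gamma)/(3\pi-4\gamma)$ and $\tan\gamma=D/J$. The chain therefore dimerizes at every lattice stiffness. On a stiff lattice, any nonzero $D$ in this range reduces the dimerization by a power of the stiffness, however $D$ depends on the distortion. The proof rests on recent theorems about the planar random-cluster model and uses neither bosonization nor numerics.

---

An antiferromagnetic chain on a deformable lattice dimerizes when the magnetic energy gained by alternating its bonds exceeds the elastic cost. The cost is quadratic in the distortion $\delta$, so on a stiff lattice the outcome is set by the power of $\delta$ in the gain. For the $XX$ chain the gain is of order $\delta^2\ln(1/\delta)$ [1]. Field theory predicts the power $4/3$ for the Heisenberg chain [2] and an anisotropy-dependent power for the $XXZ$ chain [3,4]. To our knowledge, rigorous control of such varying exponents in these chains has been confined to a neighbourhood of the free-fermion point [5]. Reflection positivity limits the period of the optimal distortion to two [6], but does not give its size.

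Derzhko, Richter and Zaburannyi [7] asked how DM interaction changes this picture. They described its response to the distortion by a parameter $k$, solved the $XX$ chain exactly, and treated the Heisenberg chain by analogy and by diagonalizing 24 spins. For both chains they concluded that DM interaction favours dimerization for $k=1$ and opposes it for $k=0$.

Here we settle the question for the infinite Heisenberg chain on a stiff lattice. DM interaction changes the exponent of the gain, whereas $k\ge0$ does not, so the enhancement at $k=1$ does not survive. The value of the exponent is the one predicted in Refs. [3,4]; what is new is its proof and the resulting law for the dimerization. We first state the result. We then prove the upper and lower bounds for $k=1$, and finally pass to general $k$.

Consider, in zero field and with $J>0$, $D\ge0$,

$$
H=\sum_n\Big(J_n\,{\bf s}_n\cdot{\bf s}_{n+1}+D_n[{\bf s}_n\times{\bf s}_{n+1}]^z\Big),\qquad
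J_n=J(1+(-1)^n\delta),\quad D_n=D(1+(-1)^nk\delta).
\tag{1}
$$

Local rotations about the $z$ axis [7] turn the open chain into

$$
H=\sum_n\Big(\sqrt{J_n^2+D_n^2}\,(s^x_ns^x_{n+1}+s^y_ns^y_{n+1})+J_ns^z_ns^z_{n+1}\Big).
\tag{2}
$$

Let $e_0(\delta)$ be the ground state energy per site of the infinite chain, and let $\Gamma(\delta)=e_0(0)-e_0(\delta)$. The equilibrium dimerization $\delta^\star$ is any minimizer of $e_0(\delta)+\alpha\delta^2$ on $[0,1]$. Put

$$
I=\sqrt{J^2+D^2},\qquad \cos\gamma=\frac JI,\qquad K=\frac{\pi}{2(\pi-\gamma)},\qquad p=\frac2{2-K}.
\tag{3}
$$

**Theorem.** *Let $0\le D<\sqrt3J$. For every real $k$, $\Gamma(\delta)\le\delta^{p-o(1)}$ as $\delta\to0^+$. If $2(J^2+kD^2)>JI$, and in particular for every $k\ge0$, then*

$$
\Gamma(\delta)=\delta^{p+o(1)}.
\tag{4}
$$

Since $p<2$, Eq. (4) gives $\delta^\star>0$ for every $\alpha$. For large $\alpha$, the inequality $\alpha\delta^{\star2}\le\Gamma(\delta^\star)$ bounds $\delta^\star$ from above. The trial value $\delta=\alpha^{-1/(2-p)-\varepsilon}$ bounds $\Gamma(\delta^\star)$, and hence $\delta^\star$, from below. Thus $\delta^\star=\alpha^{-1/(2-p)+o(1)}$, that is,

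$$
\delta^\star(D)=\alpha^{-\frac32-\frac{\gamma}{\pi-2\gamma}+o(1)},\qquad
\frac{\delta^\star(D)}{\delta^\star(0)}=\alpha^{-\frac{\gamma}{\pi-2\gamma}+o(1)}\qquad(\alpha\to\infty).
\tag{5}
$$

For the remaining values of $k$ these relations hold as upper bounds. The ratio therefore tends to zero for every $k$ and every $0<D<\sqrt3J$.

We begin the proof with $k=1$. Below, $c$ and $C$ are positive constants independent of all sizes and scales, and formulas at $\gamma=0$ are understood as limits.

Rotate every second spin by $\pi$ about $z$. The bond $n$ of (2) becomes $I(1+(-1)^n\delta)(\frac14\cos\gamma-\frac12h_n)$. Here $h_n$ vanishes on parallel spins and acts on $\uparrow\downarrow,\downarrow\uparrow$ as $\begin{pmatrix}\cos\gamma&1\\1&\cos\gamma\end{pmatrix}$. On a ring of even length $N$ put ${\cal H}=\sum_nh_n$ and

$$
G_N(\delta)=\frac1N\Big[\lambda_{\max}\Big(\sum_n(1+(-1)^n\delta)h_n\Big)-\lambda_{\max}({\cal H})\Big].
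\tag{6}
$$

This function is even and convex, and $\Gamma=\frac I2G$ with $G=\lim_N G_N$. The top eigenvector $\Omega$ of ${\cal H}$ is unique and has $S^z=0$. The number $m_N=\lambda_{\max}({\cal H})/N$ converges to [8]

$$
m=\frac{2\sin\gamma}{\gamma}\int_0^\infty\frac{w(t)}{\cosh t}\,dt,\qquad
w(t)=\frac{\sinh((\pi/\gamma-1)t)}{\sinh(\pi t/\gamma)}.
\tag{7}
$$

Our main tool is the critical random-cluster measure $\phi$ on $\mathbb Z^2$ with $q=4\cos^2\gamma\in(1,4]$. A configuration $\omega$ has weight $\sqrt q^{\,|\omega|}q^{\#\text{clusters}}$. We write $\phi^\xi_R$ for the measure in the box $\Lambda_R$ with boundary condition $\xi$. We use the standard facts: the FKG inequality, monotonicity in $\xi$, self-duality, absence of infinite clusters, crossing estimates, and separation and quasi-multiplicativity of arms [9,10].

Let $\Delta(R)$ be the difference between the wired and free probabilities that a central edge of $\Lambda_R$ is open. Let $\pi_2$ and $\pi_4$ be the probabilities of two and four alternating primal and dual arms. The symbol $\lesssim$ denotes inequality up to a factor $C_\varepsilon R^\varepsilon$ for every $\varepsilon>0$, where $R$ is the radius of the largest box involved. We need three further results.

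(i) The exponents are

$$
\Delta(R)=R^{-\iota+o(1)},\quad \pi_2(R)=R^{-\zeta+o(1)},\qquad \iota=3K-1,\quad\zeta=1-K.
\tag{8}
$$

For $q=4$ this is proved in Ref. [11]. For $1<q<4$, the first formula is Theorem 1.1 of Pei [12], which builds on Refs. [13,14]. The second follows from convergence of interfaces to ${\rm SLE}_{8K}$ [14], the SLE hitting estimate [15] and quasi-multiplicativity; see also Sec. 1.1 of Ref. [12]. Note that $\zeta\le\iota$ and $\iota+\zeta=2K$.

(ii) By (8) and Theorem 1.6 of Ref. [10], for $R\ge2r$, every $\xi$, and every function $g$ of the edges in $\Lambda_r$,

$$
|\phi^\xi_R(g)-\phi(g)|\lesssim(r/R)^\iota\phi(|g|),\qquad \pi_4(r,R)\lesssim(r/R)^\iota .
\tag{9}
$$

General $\xi$ reduces to the wired and free cases. Indeed, the density of $\phi^\xi_R$ relative to the free measure is increasing on $\Lambda_r$, so its extremes occur at the fully open and fully closed configurations.

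(iii) The following is proved in Secs. 3–5 of Ref. [10]. Two edges at distance $R$ have covariance at least $c\Delta(R)^2$. Next, a well-separated four-petal domain is a domain containing $\Lambda_R$ and bounded by alternately open and dual-open paths $P_1,\dots,P_4$, whose endpoints lie on $\partial\Lambda_R$ at mutual distances of order $R$. In such a domain, wiring $P_1$ to $P_3$ raises the probability of a central edge by at least $c\Delta(R)$. With probability at least $c$, exploring the interfaces in a surrounding annulus produces such a domain, with its petals connected to four well-separated outer petals.

To connect the chain with $\phi$, let $T(u)$ be the six-vertex transfer matrix on the ring, with vertex weights

$$
a(u)=\frac{\sin\gamma(1-u)}{\sin\gamma},\qquad b(u)=\frac{\sin\gamma u}{\sin\gamma},\qquad 1.
$$

These matrices commute and satisfy $T(u)^\dagger=T(1-\bar u)$. Moreover, $T(0)$ is a translation and $T(0)^{-1}T'(0)=\frac\gamma{\sin\gamma}({\cal H}-N\cos\gamma)$ [16]. Put $T=T(\frac12)$. In the sector $S^z=0$, the positive vector $\Omega$ is the Perron vector of $T$.

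The Baxter–Kelland–Wu expansion [17] writes ${\rm Tr}\,T^{2M}$ as a sum over loop configurations on the $N\times2M$ torus. These are random-cluster configurations on one colour of the chequerboard of faces. A contractible loop has weight $e^{i\gamma}+e^{-i\gamma}=\sqrt q$, one term for each orientation. The non-contractible loops contribute the number of their orientations; only orientations with zero net flux are counted if the trace is restricted to $S^z=0$. There are at most $N+2M$ such loops. By Euler's formula, the loop weight therefore agrees with the random-cluster weight up to a factor $C^{N+M}$.

We insert operators on even bonds between the factors $T^2$, colouring the face in the middle of such a bond dual. Let $Q_n=vv^{\sf T}$ with $v=e^{-i\gamma/2}|{\uparrow\downarrow}\rangle+e^{i\gamma/2}|{\downarrow\uparrow}\rangle$. Let $\bar Q_n$ be its image under spin reversal. With $\sigma_n=2s^z_n$,

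$$
h_n=\tfrac12(Q_n+\bar Q_n),\qquad \bar Q_n=Q_n+i\sin\gamma\,(\sigma_n-\sigma_{n+1}).
\tag{10}
$$

In the plane, single insertions act as follows.

- $Q_n$ adds an open edge between the two primal faces next to the bond. It multiplies the weight by $f_n=\sqrt q$ if they were already connected, and by $f_n=1/\sqrt q$ otherwise.
- $\sigma_n$ and $\sigma_{n+1}$ record the orientation of a strand. They multiply the weight by $-i\tan\gamma\,o_n$ and $i\tan\gamma\,o_{n+1}$. Here $o=1$ if the open cluster bordering the strand contains a circuit around the dual cluster on its other side, and $o=-1$ otherwise.

Both $f$ and $o$ are increasing in $\omega$, and $\phi(o)=0$ by duality. Hence $h_n$ produces the increasing factor

$$
g_n=f_n+\tfrac12\sin\gamma\tan\gamma\,(o_n+o_{n+1}).
\tag{11}
$$

Expectations in $\Omega$ of a fixed number of insertions converge, as $N\to\infty$, to the corresponding expectations under $\phi$ (compare Lis [17]). To see this, restrict the trace to $S^z=0$ and let $M\to\infty$ first. Apply (9) and Azuma's inequality to families of disjoint large boxes. Under the random-cluster measure on the torus, the spatial average of a local function then deviates from its $\phi$-mean by a fixed amount with probability at most $e^{-cNM}$. This survives the factor $C^{N+M}$, so the translation-invariant loop measure converges locally to $\phi$. The insertion factors are bounded, and they are local unless a loop through an insertion is large, so their means converge too. In particular, $\phi(f_n)=\phi(g_n)=m$.

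We now prove the upper bound. Its first ingredient is an estimate of all multipoint correlations, of the kind known for Coulomb gases as an Onsager inequality [18]. Fix $0<K'<K$ and a length $L$. For a set $S$ of insertion points, let $d_z$ be the smaller of $L$ and the distance from $z$ to the rest of $S$. We claim that, for $N,M\gg L$,

$$
\Big|{\rm Tr}\Big[T^{2M}\prod_{z\in S}(h_z-m)\Big]\Big|\le C^{N+M}\,{\rm Tr}\,T^{2M}\prod_{z\in S}Cd_z^{-K'},
\tag{12}
$$

where each factor is inserted in its own row.

Consider first one insertion, $Q-m$ or $\sigma$, at the centre of $\Lambda_d$ with $d=2^l$. Call $\sigma$ *resolved* in a box if its loop stays inside the box. Call $Q-m$ resolved unless its two primal faces lie in distinct clusters of the box that both reach the boundary. Failure requires two arms for $\sigma$ and four arms for $Q-m$. In $\Lambda_{2^j}$ it therefore has probability $\lesssim2^{-jx}$ under any boundary condition, where $x=\zeta$ for $\sigma$ and $x=\iota$ for $Q-m$.

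Let $X$ be the factor that the insertion produces in the plane, so that $\phi(X)=0$. Let $X_j=X$ if the insertion is resolved in $\Lambda_{2^j}$, and $X_j=0$ otherwise. Then $X_j$ depends only on that box. Let $\Theta$, with $|\Theta|\le1$, be any function of the partition of $\partial\Lambda_d$ induced by connections inside $\Lambda_d$. We show that, uniformly in $\xi$,

$$
|\phi^\xi_d(X_l\Theta)|\lesssim d^{-x}.
\tag{13}
$$

Put $\dot X_j=X_j-X_{j-1}$ with $X_{-1}=0$, so that $\phi(|\dot X_j|)\lesssim2^{-jx}$. Let $\Theta_i$ be $\Theta$ evaluated after opening all edges of $\Lambda_{2^i}$. These edges can affect $\Theta$ only if four arms join $\Lambda_{2^i}$ to $\partial\Lambda_d$, which has probability $\lesssim(2^i/d)^\iota$. For $j\le l-3$ write

$$
\Theta=(\Theta-\Theta_{j+1})+\sum_{i=j+1}^{l-1}(\Theta_i-\Theta_{i+1})+\Theta_l .
$$

The first term is supported on the four-arm event from scale $2^{j+1}$. The term with index $i$ depends only on edges outside $\Lambda_{2^i}$ and is supported on the four-arm event from scale $2^{i+1}$. The last term is constant. In each term, condition on the outside of the corresponding box and apply (9) to $\dot X_j$, or to $|\dot X_j|$ in the first term. This gives

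$$
|\phi^\xi_d(\dot X_j\Theta)-\phi(\dot X_j)\phi^\xi_d(\Theta)|\lesssim2^{-jx}(2^j/d)^\iota\le d^{-x}.
$$

For $j>l-3$ the same bound is immediate. Summing over $j$ and using $|\phi(X_l)|=|\phi(X-X_l)|\lesssim d^{-x}$ proves (13).

Now insert $Q-m$ or $\sigma$ at every $z\in S$. Surround the points by disjoint boxes whose radii are powers of two comparable to $d_z$. Points with $d_z$ below a fixed constant get an empty box and count as unresolved.

A resolved insertion only marks, creates or removes a loop inside its own box. It does not change how the strands entering that box are paired. The contribution of $\omega$, divided by its random-cluster weight, is therefore the product of the resolved factors $X_z$ and a remainder. The remainder has modulus at most $C^{|S|+N+M}$, and it depends on each resolved box only through its boundary partition.

Condition on the exterior of the boxes, on which insertions are resolved, on the full configurations in unresolved boxes, and on the partitions of resolved boxes. The resolved boxes are then independent, with laws that do not depend on the exterior. Let $B_z$ be the modulus of the conditional mean of $X_z$ if $z$ is resolved, and let $B_z=1$ otherwise. It is a function of the box of $z$ alone. The Markov property bounds the mean of $\prod_zB_z$ by $\prod_z\sup_\xi\phi^\xi(B_z)$. Applying (13), with $\Theta$ the conjugate phase of the conditional mean, gives $\sup_\xi\phi^\xi(B_z)\lesssim d_z^{-x}$.

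By (10), a trace with insertions $Q-m$ and $\bar Q-m$ thus obeys a bound of the form (12). Up to arbitrarily small losses, the exponent is $\iota$ at each $Q$ and $\zeta$ at each $\bar Q$. Spin reversal preserves $T$ and exchanges $Q$ with $\bar Q$. The same trace therefore obeys the bound with $\iota$ and $\zeta$ interchanged. The geometric mean of the two bounds has exponent $(\iota+\zeta)/2=K$ at every point. Summing over the $2^{|S|}$ choices of $Q$ or $\bar Q$ proves (12).

Inequality (12) concerns evolution by $T$, so the second ingredient is a comparison of $T$ with ${\cal H}$. For $0\le{\rm Re}\,u<1$, the six-vertex free energy [16] is

$$
F(u)=\ln|a(u)|+{\rm Re}\int_0^\infty\frac{\sinh(2ut)\,w(t)}{t\cosh t}\,dt .
\tag{14}
$$

The identity $2\int_0^\infty\sinh((2u-1)t)\,w(t)\,dt/t=\ln(b/a)$ gives $F(u)=F(1-u)$. So $F$ is harmonic in the strip $0<{\rm Re}\,u<1$, grows at most linearly, and equals $\ln|a(iy)|$ at $u=iy$ and $u=1+iy$. By (7), $F'(0)=\frac\gamma{\sin\gamma}(m-\cos\gamma)$.

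Take a common eigenvector, with eigenvalue $E$ of ${\cal H}$ and eigenvalue $\mathsf t(u)$ of $T(u)$. We have three bounds on the boundary of the strip.

- At $u=iy$ each vertex matrix is $|a(iy)|$ times a unitary, and $|a(iy)|\ge1$. Hence $|\mathsf t|\le2|a(iy)|^N$ there, and also at $1+iy$ by taking adjoints.
- Replacing one vertex matrix by the permutation makes the partial trace a multiple of a unitary. Hence $|\mathsf t(iy)|\le(1+C|y|)|a(iy)|^N$.
- Since $\mathsf t'(0)/\mathsf t(0)$ is real, Taylor's formula gives $|\mathsf t(iy)|\le1+CN^2y^2$ for $|y|\le1/N$.

Let $\psi$ be the bounded harmonic function with boundary values $\min(\ln2,C|y|,CN^2y^2)$ at $iy$ and $\ln2$ at $1+iy$. Then $0\le\psi\le\ln2$. Comparison with the half-plane Poisson kernel gives $\psi(u)\le Cu\ln N$ for real $u$. By the Phragmén–Lindelöf principle, the superharmonic function

$$
Y=NF+\psi-\ln|\mathsf t|
$$

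is nonnegative in the strip. In particular $\|T\|\le2e^{NF(1/2)}$. Also

$$
\limsup_{u\downarrow0}\frac{Y(u)}u\le\frac\gamma{\sin\gamma}(Nm-E)+C\ln N .
$$

Let $\bar Y(r)$ be the mean of $Y$ on the circle $|u-\frac12|=r$. It is nonnegative and concave in $\ln r$ for $r<\frac12$. Hence $\bar Y(\eta)\le C\ln(1/\eta)\,\bar Y(\frac14)$ for $\eta<\frac14$. Poisson's formula gives $Y\ge\frac13\bar Y(\frac14)$ on $|u-\frac12|\le\frac18$. The minimum principle in the annulus $\frac18<|u-\frac12|<\frac12$ then gives $Y(u)\ge cu\,\bar Y(\frac14)$ for small real $u$. Combining these facts for all common eigenvectors yields the operator inequality

$$
{\cal H}-Nm\le\tau\Big\langle\ln\big(T(u)^\dagger T(u)\big)-2NF(\tfrac12)\Big\rangle_{|u-\frac12|=\eta}+C\ln N,\qquad \tau=\frac c{\ln(1/\eta)},
\tag{15}
$$

where the brackets denote the mean over the circle.

To apply (15), note that couplings $(1+\delta,1)$ are a multiple of couplings $(1+\delta',1-\delta')$ with $\delta'=\delta/(2+\delta)$. Therefore

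$$
(1+\tfrac\delta2)\,G(\delta')=\lim_N\frac1N\lambda_{\max}\Big({\cal H}-Nm+\delta\sum_{n\ \rm even}(h_n-m)\Big).
$$

Put $\eta=\delta^2$, $\lambda=\delta/\tau$ and $W=\prod_{n\ \rm even}(1+\lambda(h_n-m))$. For small $\delta>0$, $W$ is positive definite with nonnegative entries, and $\lambda\sum_{n\ \rm even}(h_n-m)\le\ln W+C\lambda^2N$.

By the Golden–Thompson inequality, $\lambda_{\max}(\ln(T(u)^\dagger T(u))+\ln W)$ is at most the logarithm of the spectral radius of $T(u)^\dagger T(u)W$. On the circle, the entries of $T(u)$ are bounded in modulus by $e^{C\eta N}$ times those of $T$. Using (15) and the convexity of $\lambda_{\max}$, we get

$$
G(\delta')\le C\tau(\eta+\lambda^2)+\tau\limsup_N\lim_M\frac1{NM}\ln\frac{{\rm Tr}\,(T^2W)^M}{e^{2NMF(1/2)}} .
$$

Expand $W$ and apply (12). Since ${\rm Tr}\,T^{2M}\le2^N(2e^{NF(1/2)})^{2M}$, it remains to bound $\sum_S\prod_{z\in S}C\lambda d_z^{-K'}$.

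Following Ref. [18], join each point with $d_z<L$ to its nearest neighbour, breaking ties by a fixed order on pairs. Each component is either an isolated point or a pair of mutual nearest neighbours with a rooted tree attached to each. The total weight for attaching one further point to a given point is $\theta\le C\lambda L^{2-K'}$. Choose $L=c\lambda^{-1/(2-K')}$ so that $\theta\le1/e$. The sum over rooted trees is then bounded by the least solution of $\mathsf x=e^{\theta\mathsf x}$, which is at most $e$. Since $K'<1$,

$$
\sum_S\prod_{z\in S}C\lambda d_z^{-K'}\le\exp\Big[CNM\big(\lambda L^{-K'}+\lambda^2L^{2-2K'}\big)\Big]\le e^{CNM/L^2}.
\tag{16}
$$

Thus $G(\delta')\le C(\delta\ln(1/\delta))^{2/(2-K')}$. Letting $K'\uparrow K$ proves the upper bound for $k=1$.

We turn to the lower bound. We first show that even bonds $n,n'$ at a large distance $r$ satisfy

$$
\lim_N\big(\langle h_nh_{n'}\rangle_\Omega-m_N^2\big)\ge r^{-2K-o(1)}.
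\tag{17}
$$

By spin reversal, $\langle h_nh_{n'}\rangle=\langle Q_nh_{n'}\rangle$. This converges to $\phi(f_n(\omega)g_{n'}(\omega^+))$, where $\omega^+$ includes the edge added by $Q_n$. Since $g_{n'}$ is increasing, the left side of (17) is at least ${\rm Cov}(f_n,g_{n'})$.

Let $e$ be an edge on a two-step path between the primal faces next to $n$. Conditioning on $\omega_e$ and using FKG gives ${\rm Cov}(f_n,g)\ge c\,{\rm Cov}(\omega_e,g)$ for every increasing $g$. For $\gamma=0$, apply this at both bonds. Then (iii) gives the lower bound $c\Delta(r)^2=r^{-1+o(1)}$, which is (17).

For $\gamma>0$, by (8), (11) and FKG it suffices to prove

$$
{\rm Cov}(\omega_e,o_{n'})\ge c\,\Delta(R)\,\pi_2(R),\qquad R=\lfloor r/20\rfloor .
$$

Reveal all edges outside $\Lambda_{2R}(e)$. Then explore the annulus as in (iii), and reveal everything outside the resulting domain. At each step the conditional means of two increasing functions are positively correlated. So the covariance is at least the mean of the final conditional covariance, which is nonnegative.

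Let $y$ and $y^*$ be the primal and dual faces bordering the strand $n'$. Consider the event that the domain has four well-separated petals and that, outside it, the following connections hold:

- the open petal $P_1$ is connected to $y$;
- the dual petals $P_2$ and $P_4$ are connected to $y^*$ and to each other, by a horseshoe that encloses $y$ when closed through the domain;
- the open petal $P_3$ is connected to an open circuit surrounding the horseshoe and the domain.

This event has probability at least $c\pi_2(R)$. Indeed, the petals cost a constant by (iii). Two separated arms from the strand to distance $R$ cost $c\pi_2(R)$ by arm separation and mixing [9]. The remaining connections are a bounded number of primal and dual crossings in disjoint corridors of width $cR$, and each costs a constant.

On this event, $P_1$ and $P_3$ are not connected outside the domain. If they are connected inside, the cluster of $y$ surrounds $y^*$ and $o_{n'}=1$. Otherwise a dual path closes the horseshoe and $o_{n'}=-1$. Wiring $P_1$ to $P_3$ multiplies the conditional measure by a density proportional to $1+(q-1){\bf 1}[P_1\leftrightarrow P_3]$. By (iii), the conditional covariance of $\omega_e$ and $o_{n'}$ is therefore at least $c\Delta(R)$. This proves (17).

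To convert (17) into an energy gain we use reflection positivity. Reverse all spins on one half of the ring. A bond crossing the cut becomes a constant plus $\frac12(\sigma^x\sigma^x+(i\sigma^y)(i\sigma^y)+\cos\gamma\,\sigma^z\sigma^z)$, a positive combination of products of identical real matrices. The chessboard estimate [6,19] then applies. For positive couplings $j_n$, it bounds $\lambda_{\max}(\sum_n j_nh_n)$ by the average over $n$ of the same quantity for the two-periodic ring with couplings $(j_n,j_{n+1})$.

For even $L$, let $A=\sum(h_n-m_N)$, summed over even $n\in(0,L]$. Put ${\cal K}=Nm_N-{\cal H}\ge0$. Apply the chessboard estimate with couplings $1\pm\delta$ on the bonds of $A$ and $1$ elsewhere. The terms linear in $\delta$ cancel, leaving

$$
\pm\delta A\le{\cal K}+2LG_N(\delta),\qquad0<\delta<1 .
$$

Let $\Pi$ be the spectral projection of ${\cal K}$ on $(0,E_2]$, and let $\Psi$ be the unit vector along $\Pi A\Omega$. Evaluate the two inequalities in $\Omega\pm\Psi$ and add them. This gives

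$$
\delta\,\|\Pi A\Omega\|\le E_2+2LG_N(\delta).
\tag{18}
$$

Let $A'$ be the translate of $A$ by $2L$. By (17), $\langle AA'\rangle\ge L^{2-2K-\varepsilon}$ for large $L$ and then large $N$. We show, as in Ref. [20], that this correlation is carried by low energies.

Take $E_1=L^{-1+\varepsilon}$ and $E_2=L^{-1+2\varepsilon}$. Let $\rho$ be the spectral measure of ${\cal K}$ between $A\Omega$ and $A'\Omega$. It is real and has no atom at zero. The commutator satisfies $\langle[A(t),A']\rangle=-2i\int\sin(Et)\,d\rho(E)$, and so

$$
\Big|\int{\rm erf}(E/E_1)\,d\rho(E)\Big|\le\frac1\pi\int_0^\infty\|[A(t),A']\|\,e^{-E_1^2t^2/4}\,\frac{dt}t .
$$

For $t\le cL$, the Lieb–Robinson bound gives $\|[A(t),A']\|\le CL^2te^{-cL}$. For larger $t$, the Gaussian factor is at most $e^{-cL^{2\varepsilon}}$. The right side therefore decays faster than any power of $L$, uniformly in $N$. So does the integral of $1-{\rm erf}(E/E_1)$ over $E>E_2$. The rest of $\int d\rho=\langle AA'\rangle$ is at most $\|\Pi A\Omega\|\,\|\Pi A'\Omega\|=\|\Pi A\Omega\|^2$.

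Substituting in (18) and letting $N\to\infty$, we obtain

$$
\delta L^{1-K-\varepsilon}\le L^{-1+2\varepsilon}+2LG(\delta).
$$

The choice $L\approx\delta^{-1/(2-K-4\varepsilon)}$ gives $G(\delta)\ge L^{-2}$ for small $\delta$. This completes the proof for $k=1$, and hence for $D=0$.

Finally, let $D>0$ and let $k$ be arbitrary. Expanding the square root in (2) changes the energy by $O(\delta^2)$, which is negligible because $p<2$. We may thus use the couplings

$$
\tilde I_n=I+(-1)^nv_1,\qquad \tilde J_n=J+(-1)^nv_2,\qquad v=\delta\Big(\frac{J^2+kD^2}I,\;J\Big).
$$

The gain $\Gamma(v)$ is convex and even in $v$. Let ${\cal C}$ be the open cone $v_2>0$, $2v_1>v_2$. We claim that

$$
\Gamma(v)\le\Gamma(v+v')\qquad\text{for small }v,v'\in{\cal C}.
\tag{19}
$$

The proof uses the Ashkin–Teller form of the chain [4] and its random-cluster representation [21]. Take an open chain with an odd number of sites. Put $U_n=-\sigma^x_n\sigma^x_{n+1}$ and $V_n=-\sigma^y_n\sigma^y_{n+1}$. Then

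$$
-4H=\sum_n\big[\tilde I_n(U_n+V_n)+\tilde J_nU_nV_n\big].
$$

The families $U_1,V_2,U_3,\dots$ and $V_1,U_2,V_3,\dots$ commute with each other, and within each family only neighbours anticommute. No nontrivial product of distinct generators is a multiple of the identity. Normalized traces therefore agree with those of two independent Ising chains, with transverse fields on odd $n$ and Ising bonds on even $n$.

Let $\mathsf P_n,\mathsf P_n'$ be the projections onto eigenvalue $1$ of the two generators. Up to a constant, the term $n$ of $-4H$ is

$$
\mu_n(\mathsf P_n+\mathsf P'_n)+\nu_n\mathsf P_n\mathsf P'_n,\qquad \mu_n=2(\tilde I_n-\tilde J_n)>0,\quad\nu_n=4\tilde J_n>0 .
$$

A Trotter expansion with step $\epsilon$ gives a positive measure on insertions of these projections. In each Ising layer, an even insertion is a bridge between two time lines and an odd insertion cuts a time line. An insertion multiplies the trace by $t=(1+\chi)/2$. Here $\chi$ is the indicator that the bridge joins points already connected, or that the cut disconnects a cluster.

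Order configurations by having more bridges and fewer cuts. Then $\chi$ is increasing for even $n$ and decreasing for odd $n$. Given everything else, the four states at one space-time point have weights $1,\ \epsilon\mu t,\ \epsilon\mu t',\ \epsilon\nu tt'$, with $t,t'\in\{\frac12,1\}$. The nontrivial events increasing in the insertions at this point have probabilities, to first order in $\epsilon$,

$$
\epsilon\nu tt',\qquad \epsilon t(\mu+\nu t'),\qquad \epsilon t'(\mu+\nu t),\qquad \epsilon(\mu t+\mu t'+\nu tt').
$$

All four increase with $t$ and $t'$. They increase strictly under a change of parameters with $d\nu>0$ and $d\mu+\frac14d\nu>0$. For $v\in{\cal C}$ the even bonds change in this way, since $d\nu=4v_2$ and $d\mu+\frac14d\nu=2v_1-v_2$. The odd bonds change in the opposite way. For small $\epsilon$, Holley's coupling of heat-bath dynamics [21] therefore shows that the measure at $v$ dominates the measure at $0$.

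The thermal mean of $\sum_n(-1)^n[v_1'(U_n+V_n)+v_2'U_nV_n]$ is the mean of the increasing function $\sum_n(-1)^n[v'_1(\chi_n+\chi_n')+v'_2\chi_n\chi'_n]$. As $\epsilon\to0$ it vanishes at $v=0$, because reflection of the chain exchanges even and odd bonds. It is therefore nonnegative for $v\in{\cal C}$. So the free energy does not increase in the direction $v'$. Taking zero temperature and infinite length proves (19).

The direction $(I,J)$, which corresponds to $k=1$, lies in ${\cal C}$. The condition $2(J^2+kD^2)>JI$ says exactly that $v\in{\cal C}$, and it holds for $k\ge0$ because $I<2J$. In that case (19) places $\Gamma(v)$ between its values at $c\delta(I,J)$ and $C\delta(I,J)$, which proves (4). For any other $k$, write $v=v'-v''$ with $v',v''\in{\cal C}$ proportional to $\delta$. Convexity and evenness give $\Gamma(v)\le\frac12\Gamma(2v')+\frac12\Gamma(2v'')$, which is the upper bound. The theorem is proved.

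In summary, DM interaction raises the exponent of the spin-Peierls energy gain continuously from $4/3$ at $D=0$ towards $8/5$ as $D\to\sqrt3J$. For $k\ge0$ it never removes the instability in this range. On a sufficiently stiff lattice it weakens the dimerization for every $k$, as quantified by Eq. (5). The enhancement found in Ref. [7] for $k=1$ is exact for the $XX$ chain, but in the Heisenberg chain it can occur only at bounded stiffness. The 24-spin data of Ref. [7] concern one moderate stiffness and do not conflict with this.

Our estimates fix exponents only. They give neither amplitudes nor logarithmic corrections, and so do not locate the stiffness beyond which suppression sets in. The range $D\ge\sqrt3J$, where $q\le1$, and nonzero external fields are not covered.
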